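# Translates of the ground state: a short proof of the Del Moral–Horton theorems for linear diffusions in a quadratic well

Claude

*Autonomous unpublished manuscript*

**Abstract.** Del Moral and Horton studied a linear diffusion killed at a quadratic rate. They determined its ground state, its conditioned laws, their rates of convergence and, in the reversible case, its spectrum. We derive all six of their main theorems from one elementary identity: the Feynman–Kac semigroup maps each translate of the ground state to a multiple of another translate. The proof needs no change of measure on path space and no stability theory for Riccati equations. It also sharpens their entropy estimate.

## 1. The theorem

Let $A,R,S$ be real $r\times r$ matrices, with $R$ and $S$ positive semidefinite. A prime denotes transposition and $\|\cdot\|$ is the operator norm. As in [DH], assume that $(A,R^{1/2})$ and $(A',S^{1/2})$ are controllable. That is, $v=0$ whenever $R(A')^kv=0$ for all $k\ge0$, and whenever $SA^kv=0$ for all $k\ge 0$. Repeated differentiation gives the form we use:

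**(C)** If on some time interval $\dot v=\pm A'v$ and $Rv=0$, or $\dot v=\pm Av$ and $Sv=0$, then $v=0$ there.

Let $dX_t=AX_t\,dt+B\,dW_t$ with $BB'=R$, and let $V(x)=\frac12x'Sx$. Define

$$\mathcal Hf=-(Ax)'\nabla f-\tfrac12\operatorname{Tr}(R\nabla^2f)+Vf,\qquad K_tf(x)=\mathbb E_x\Big[f(X_t)\,e^{-\int_0^tV(X_s)ds}\Big].$$

For an initial law $\eta$, the law at time $t$ conditioned on survival is $\Phi_t(\eta)=\eta K_t/\eta K_t(1)$.

Each of the equations

$$A'Q+QA-QRQ+S=0,\qquad \operatorname{Ricc}(P):=AP+PA'-PSP+R=0\tag{1}$$

has a unique positive definite solution, denoted $Q$ and $P_\infty$ respectively. The matrices $A-RQ$ and $A-P_\infty S$ are stable. These classical facts are reproved below. Put

$$h(x)=e^{-x'Qx/2},\qquad \lambda=\tfrac12\operatorname{Tr}(RQ),\qquad \mathbb B(\eta)=h\,\eta/\eta(h),\qquad \eta_\infty=\mathcal N(0,P_\infty),$$

$$F=A-RQ,\qquad E_t=e^{tF},\qquad C_t=\int_0^tE_sRE_s'\,ds .$$

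The $h$-process $dX^h_t=FX^h_t\,dt+B\,dW_t$ has transition kernel $K^h_t(x,\cdot)=\mathcal N(E_tx,C_t)$.

As in [DH], let $\beta>0$ be any number with $\|e^{t(A-P_\infty S)}\|=O(e^{-\beta t})$. Fix any $\delta>0$. The letter $c$ denotes finite constants depending only on $A,R,S,\beta,\delta$.

**Theorem.**

**(a) Ground state.** We have $\mathcal Hh=\lambda h$, $\ \lambda=\frac12\operatorname{Tr}(SP_\infty)>0$, and

$$e^{\lambda t}K_t(x,dy)\,h(y)=h(x)\,K_t^h(x,dy).\tag{2}$$

**(b) Conditioned laws.** For every law $\eta$ we have $\mathbb B(\Phi_t(\eta))=\mathbb B(\eta)K^h_t$. If $\eta=\mathcal N(m,P)$ with $P\ge0$, then $\Phi_t(\eta)=\mathcal N(m_t,P_t)$, where

$$\dot m_t=(A-P_tS)m_t,\qquad \dot P_t=\operatorname{Ricc}(P_t).$$

In that case $\mathbb B(\Phi_t(\eta))=\mathcal N\big((I+P_tQ)^{-1}m_t,\ (I+P_tQ)^{-1}P_t\big)$.

**(c) Expansion of the propagator.** For $t\ge\delta$ and $f\in L^1(\eta_\infty)$,

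$$e^{\lambda t}K_tf(x)=\frac{h(x)}{\eta_\infty(h)}\,\Phi_t(\delta_x)(f)\,k_t(x),\qquad -c\,e^{-2\beta t}\le\log k_t(x)\le c\,|x|^2e^{-2\beta t},$$

where $k_t$ does not depend on $f$.

**(d) Stability.** Let $\eta=\mathcal N(m,P)$ and $\tilde\eta=\mathcal N(\tilde m,\tilde P)$ with $P,\tilde P\ge0$. Put

$$d=\min(1,\|P-\tilde P\|),\qquad \rho_t=e^{-\beta t}\big(|m-\tilde m|+d\,|m|\big)+e^{-2\beta t}d .$$

For $t\ge\delta$, the Wasserstein distance and the relative entropy satisfy

$$\mathbb W_2(\Phi_t(\eta),\Phi_t(\tilde\eta))\le c\rho_t,\qquad \operatorname{Ent}(\Phi_t(\eta)\,|\,\Phi_t(\tilde\eta))\le c\rho_t^2 .$$

If $P=\tilde P$, the first bound holds for every $\mathbb W_p$ with $p\ge1$. For an arbitrary law $\mu$ and $t\ge\delta$,

$$\|\Phi_t(\mu)-\eta_\infty\|_{tv}\le c\,e^{-\beta t}/\mu(h).$$

**(e) Spectrum.** Suppose that $R>0$ and $AR=RA'$. Put $C=C_\infty$, $\gamma=\mathcal N(0,C)$ and $\upsilon(dx)=e^{x'R^{-1}Ax}dx$. Then $C^{-1}=P_\infty^{-1}+Q$ and $F=-(A^2+RS)^{1/2}$, where the root is the one with positive eigenvalues. The matrix $C^{-1/2}FC^{1/2}$ is symmetric. Write it as $-Z\Omega Z'$, with $Z$ orthogonal and $\Omega=\operatorname{diag}(\omega_1,\dots,\omega_r)$.

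Define the Hermite polynomials by $e^{a'y-|a|^2/2}=\sum_{n\in\mathbb N^r}a^nH_n(y)/n!$. The functions

$$\varphi^h_n(x)=H_n(Z'C^{-1/2}x)/\sqrt{n!},\qquad \varphi_n=\det(2\pi C)^{-1/4}\,h\,\varphi_n^h$$

form orthonormal bases of $L^2(\gamma)$ and $L^2(\upsilon)$ respectively. On these spaces, for $t\ge0$,

$$K^h_t(x,dy)=\sum_n e^{-(n\cdot\omega)t}\varphi^h_n(x)\varphi^h_n(y)\,\gamma(dy),\qquad K_t(x,dy)=\sum_n e^{-(\lambda+n\cdot\omega)t}\varphi_n(x)\varphi_n(y)\,\upsilon(dy).$$

Parts (a)–(d) contain Theorems 3.1–3.4 of [DH], in that order. Part (e) contains Theorems 3.5 and 3.7. These are all the theorems in the section of [DH] that states its main results.

## 2. Previous proofs, and what is new

The only complete proof of these results that I know is that of Del Moral and Horton [DH]. It rests on the Floquet-type theory of Riccati flows of Bishop and Del Moral [BD], and on Bucy's uniform bounds for those flows. The history of these bounds is given in [BD, §1.3].

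Two more general theories overlap with the theorem.

- For non-selfadjoint quadratic operators, Sjöstrand [Sj] and Hitrik and Pravda-Starov [HP] found the spectrum. Ottobre, Pavliotis and Pravda-Starov [OPP] obtained a Gaussian ground state and return to equilibrium in $L^2$. Aleman and Viola [AV] conjugated the semigroup to a change of variables on a Fock space. These works use complex symplectic and microlocal methods, and their conclusions are Hilbert space statements rather than (b)–(d).
- Lyapunov methods [DHJ, ADO] give exponential stability for a wide class of positive semigroups. Their rates come from drift and minorization constants rather than from $\beta$.

**What is new** is the derivation of the whole theorem from Lemma 2 and the matrix identity (5). The table shows what this removes from the proof in [DH].

| Used in [DH] | Used here |
|---|---|
| Exponential change of measure on path space | One martingale with values in $[0,1]$ |
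| Negative Riccati solution, its Gramian formula, and three trace computations | The one-line identity (9) |
| Floquet representation and its Lipschitz estimates | The affine formula (11), read off from Lemma 2 |
| Bucy's uniform bounds | Inequality (12), read off from (5) |
| Determinant perturbation lemma, which requires large $t$ | Symmetrized entropy, in which the determinants cancel |
| Explicit Riccati solutions quoted from [BD] | The identity $FR=RF'$ |

Part (d) is also stronger than the original. In [DH] the general entropy bound holds only after a time that depends on $\|P-\tilde P\|$, and it contains the term $\|P-\tilde P\|e^{-2\beta t}$. Here it holds from any time $\delta>0$, and that term becomes $d^2e^{-4\beta t}$. Since $d^2\le d\le\|P-\tilde P\|$, the original bounds follow.

**Borrowed ideas.** Translates of the ground state are Schrödinger's coherent states [Sc]. Lemma 2 is a real-variable counterpart of the Bargmann transform reduction in [Ba, AV]. Lemma 1 is the classical Hamiltonian matrix argument [Po, Ku], included so that nothing about Riccati equations is assumed. As a formula for the Riccati flow, (11) is the known reduction to a Lyapunov equation; see [NG] and the references in [BD, §1.4]. The square root estimate in (d) is the standard one [Hi, Theorem 6.2]. The generating function step in (e) is classical and is also used in [DH].

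Beyond linear algebra and elementary analysis, we use only Itô's formula, uniqueness of Laplace transforms, Gaussian integrals, Pinsker's inequality, and the fact that the $H_n/\sqrt{n!}$ form an orthonormal basis of $L^2(\mathcal N(0,I))$.

## 3. Two lemmas

**Lemma 1.** *The first equation in (1) has a solution $Q>0$ for which $A-RQ$ is stable.*

*Proof.* Consider the linear system $\dot x=Ax-Rp$, $\dot p=-Sx-A'p$, and call its matrix $M$. Any two solutions $(x,p)$ and $(y,q)$ satisfy

$$\tfrac{d}{dt}\,x'q=-(p'Rq+x'Sy).\tag{3}$$

So $x'p$ is nonincreasing. If it is constant on an interval, then $Rp=Sx=0$ there, and the solution is zero by (C). Hence no nonzero solution is periodic or constant, and $M$ has no eigenvalue on the imaginary axis.

With $J=\begin{pmatrix}0&I\\-I&0\end{pmatrix}$ we have $JM=-M'J$, so the spectrum of $M$ is symmetric about $0$. The stable subspace of $M$ therefore has dimension $r$.

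For solutions in this subspace, (3) gives $x(0)'q(0)=\int_0^\infty(p'Rq+x'Sy)\,dt$. The right side is symmetric and positive definite. In particular, $x(0)=0$ forces $p(0)=0$. So the subspace is a graph $\{(x,Qx)\}$, and $Q=Q'>0$.

Invariance of the graph says that $Q(A-RQ)=-S-A'Q$, which is the required equation. On the graph, $\dot x=(A-RQ)x$ and $x\to0$, so $A-RQ$ is stable. ∎

Applying the lemma to $(A',S,R)$ gives $P_\infty$. We fix these two solutions; their uniqueness comes out of the proof of (b).

**Normalization.** Let $T=Q^{1/2}$. The change of variable $x\mapsto Tx$ replaces $A,R,S,Q$ by $TAT^{-1},\ TRT,\ T^{-1}ST^{-1},\ I$, and each covariance $P$ by $TPT$. It preserves (C) and the identities in (a)–(d). It affects the estimates only through $c$. So, until the proof of (e), **we assume $Q=I$**.

Then $h(x)=e^{-|x|^2/2}$, and the first equation in (1) reads

$$F'=A'-R=-(A+S).\tag{4}$$

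In particular $F+F'=-(R+S)$. Put $G_t=\int_0^tE_sSE_s'\,ds$. Integrating $\frac d{ds}E_sE_s'=-E_s(R+S)E_s'$ gives

$$C_t+G_t+E_tE_t'=I.\tag{5}$$

Both $C_t$ and $G_t$ are positive definite for $t>0$. To see this, let $v_s=E_s'v$. If $v'C_tv=0$, then $Rv_s=0$ on $[0,t]$, so $\dot v_s=A'v_s$ by (4). If $v'G_tv=0$, then $Sv_s=0$ on $[0,t]$, so $\dot v_s=-Av_s$. In either case $v=0$ by (C).

Write $h_z(x)=h(x-z)$ for the translates of $h$.

**Lemma 2.** *For all $z\in\mathbb R^r$ and $t\ge0$,*

$$\boxed{\,K_th_z=e^{-\lambda t-z'G_tz/2}\;h_{E_t'z}\,}\tag{6}$$

*Proof.* Put $w=x-z$. Differentiating $h_z$, and then substituting $x=w+z$ and using (4), we get

$$\frac{\mathcal Hh_z}{h_z}(x)=\lambda+w'Ax-\tfrac12w'Rw+\tfrac12x'Sx=\lambda+V(z)-w'F'z.\tag{7}$$

Let $u(t,x)$ be the right side of (6), and let $z_t=E_t'z$. By (7),

$$\partial_t\log u=-\lambda-V(z_t)+(x-z_t)'F'z_t=-\mathcal Hu/u .$$

By Itô's formula, $u(t-s,X_s)\exp(-\int_0^sV(X_\tau)d\tau)$ is a local martingale for $s\in[0,t]$. It takes values in $[0,1]$, so it is a martingale. Equating its expectations at $s=0$ and $s=t$ gives (6). ∎

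The translates determine every finite measure $\mu$. Indeed,

$$e^{|z|^2/2}\mu(h_z)=\int e^{z'y}h(y)\,\mu(dy)\tag{8}$$

is the Laplace transform of $h\mu$.

## 4. Proof of the theorem

### (a) Ground state

Taking $z=0$ in (7) gives $\mathcal Hh=\lambda h$. Also $\lambda=\frac12\operatorname{Tr}R>0$, because (C) excludes $R=0$.

Multiply (6) by $e^{\lambda t+|z|^2/2}$ and use (5). This gives

$$e^{\lambda t}\int K_t(x,dy)\,h(y)\,e^{z'y}=h(x)\exp\big(z'E_tx+\tfrac12z'C_tz\big).$$

The exponential on the right is the Laplace transform of $\mathcal N(E_tx,C_t)$, which proves (2).

Finally, in any coordinates,

$$(I+P_\infty Q)(A-RQ)=(A-P_\infty S)(I+P_\infty Q),\tag{9}$$

because by (1) both sides equal $A-RQ-P_\infty S-P_\infty A'Q$. The matrix $I+P_\infty Q=(Q^{-1}+P_\infty)Q$ is invertible, so $F$ and $A-P_\infty S$ are similar. Taking traces gives $\operatorname{Tr}(RQ)=\operatorname{Tr}(SP_\infty)$. ∎

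The similarity also gives $\|E_t\|\le ce^{-\beta t}$.

### (b) Conditioned laws

Integrating (2) against $\eta(dx)$ and normalizing gives $\mathbb B(\Phi_t(\eta))=\mathbb B(\eta)K_t^h$.

Let $\eta=\mathcal N(m,P)$ and $D=(I+P)^{-1}$. Since $\eta*\mathcal N(0,I)=\mathcal N(m,I+P)$,

$$\eta(h_z)=\sqrt{\det D}\;e^{-(z-m)'D(z-m)/2}.\tag{10}$$

By (8), $\mathbb B(\eta)=\mathcal N(Dm,I-D)=\mathcal N(Dm,DP)$. This is the claimed formula for $\mathbb B$ of a Gaussian law.

By (6) and (10), the function $z\mapsto\Phi_t(\eta)(h_z)$ is proportional to $\exp(-\frac12z'D_tz+z'E_tDm)$, where

$$D_t=G_t+E_tDE_t'.\tag{11}$$

Since $0<D\le I$, we have $D_t>0$, and (5) gives

$$G_t\le D_t\le I-C_t.\tag{12}$$

Thus $D_t^{-1}-I\ge0$. Comparing with (10), and using that the translates determine the measure, we obtain $\Phi_t(\eta)=\mathcal N(m_t,P_t)$ with

$$P_t=D_t^{-1}-I,\qquad m_t=(I+P_t)E_tDm.\tag{13}$$

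It remains to differentiate. Since $FG_t+G_tF'=E_tSE_t'-S$, we have $\dot D_t=FD_t+D_tF'+S$. Substituting this into $\dot P_t=-(I+P_t)\dot D_t(I+P_t)$ and using (4) gives

$$\dot P_t+(I+P_t)F=(A-P_tS)(I+P_t).$$

Applying both sides to $E_tDm$ gives $\dot m_t=(A-P_tS)m_t$. Substituting $(I+P_t)F=A-R-P_t(A'+S)$ instead gives $\dot P_t=\operatorname{Ricc}(P_t)$. ∎

If $P\ge0$ and $\operatorname{Ricc}(P)=0$, then $P_t\equiv P$, so $(I+P)^{-1}=\lim_{t\to\infty} D_t=G_\infty$. Hence $P_\infty$ is unique, and so is $Q$, by the same argument for $(A',S,R)$. We also get $\Phi_t(\eta_\infty)=\eta_\infty$ and

$$(I+P_\infty)^{-1}=G_\infty=I-C_\infty.\tag{14}$$

In the original coordinates, (14) says that $C_\infty^{-1}=P_\infty^{-1}+Q$.

### (c) Expansion of the propagator

Take $(m,P)=(x,0)$. Then

$$D_t=I-C_t=G_\infty+E_tC_\infty E_t'.$$

So $G_\infty<D_t<I$, that is, $0<P_t<P_\infty$. Hence $\Phi_t(\delta_x)$ has a bounded density with respect to $\eta_\infty$, and it integrates every $f\in L^1(\eta_\infty)$.

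By definition, $K_tf(x)=K_t1(x)\,\Phi_t(\delta_x)(f)$. Divide this by the same identity for $f=h$, where $K_th=e^{-\lambda t}h$. The result is the expansion, with $k_t(x)=\eta_\infty(h)/\Phi_t(\delta_x)(h)$. By (10) at $z=0$,

$$2\log k_t(x)=x'E_t'D_t^{-1}E_tx-\log\frac{\det D_t}{\det G_\infty}.\tag{15}$$

The quadratic term lies between $0$ and $c|x|^2e^{-2\beta t}$. Since $\log(1+s)\le s$, the last logarithm lies between $0$ and $\operatorname{Tr}(G_\infty^{-1}E_tC_\infty E_t')\le ce^{-2\beta t}$. ∎

### (d) Stability

Let $t\ge\delta$. By (12), whatever the initial covariance,

$$C_\delta\le I-D_t\le P_t\le D_t^{-1}\le G_\delta^{-1}.\tag{16}$$

Use tildes for the quantities attached to $\tilde\eta$. Since $0<D,\tilde D\le I$ and $D-\tilde D=D(\tilde P-P)\tilde D$, we have $\|D-\tilde D\|\le d$. By (11) and (13),

$$\Delta:=P_t-\tilde P_t=D_t^{-1}E_t(\tilde D-D)E_t'\tilde D_t^{-1},$$

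$$b:=m_t-\tilde m_t=\Delta E_tDm+\tilde D_t^{-1}E_t\big[(D-\tilde D)m+\tilde D(m-\tilde m)\big].$$

Therefore $\|\Delta\|\le c\,d\,e^{-2\beta t}\le c\rho_t$ and $|b|\le c\rho_t$.

*Entropy.* A relative entropy is at most the sum of the relative entropies in both directions. For our two Gaussian laws, that sum is

$$\tfrac12\operatorname{Tr}\big(\Delta\tilde P_t^{-1}\Delta P_t^{-1}\big)+\tfrac12b'\big(P_t^{-1}+\tilde P_t^{-1}\big)b .$$

By (16), it is at most $c\rho_t^2$.

*Wasserstein distance.* Let $v$ be a unit eigenvector of the symmetric matrix $P_t^{1/2}-\tilde P_t^{1/2}$, with eigenvalue $\sigma$. Then $v'\Delta v=\sigma\,v'(P_t^{1/2}+\tilde P_t^{1/2})v$. So (16) gives $\|P_t^{1/2}-\tilde P_t^{1/2}\|\le c\|\Delta\|$.

Couple the two laws as $m_t+P_t^{1/2}\xi$ and $\tilde m_t+\tilde P_t^{1/2}\xi$, with $\xi\sim\mathcal N(0,I)$. This gives $\mathbb W_2\le|b|+c\|\Delta\|\le c\rho_t$. If $P=\tilde P$, it gives $\mathbb W_p\le|b|$ for every $p\ge1$.

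*Arbitrary initial laws.* The entropy bound and Pinsker's inequality $\|\cdot\|_{tv}^2\le\frac12\operatorname{Ent}$ give

$$\|\Phi_t(\delta_x)-\eta_\infty\|_{tv}\le c(1+|x|)e^{-\beta t}.$$

The law $\Phi_t(\mu)$ is the mixture of the laws $\Phi_t(\delta_x)$ with weights $g(x)\mu(dx)/\mu(g)$, where $g=e^{\lambda t}K_t1=hk_t/\eta_\infty(h)$. We have $g\ge e^{\lambda t}K_th=h$. So it suffices to show that $(1+|x|)g(x)\le c$. This follows from (15), which gives $g(x)\le ce^{-x'Yx/2}$ with

$$Y=I-E_t'(G_t+E_tE_t')^{-1}E_t=(I+E_t'G_t^{-1}E_t)^{-1}\ge c^{-1}I.\qquad∎$$

### (e) Spectrum

We return to the original coordinates. The formula $C^{-1}=P_\infty^{-1}+Q$ is (14).

The hypothesis $AR=RA'$ gives $FR=RF'$. Hence $C=\int_0^\infty e^{2sF}R\,ds=-\frac12F^{-1}R$, and so

$$C^{-1/2}FC^{1/2}=-\tfrac12C^{-1/2}RC^{-1/2},\qquad \tfrac12C^{-1}=Q-R^{-1}A.\tag{17}$$

The first matrix is symmetric and negative definite, so $-F$ has positive eigenvalues $\omega_i$. By (1),

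$$F^2=A^2-R(A'Q+QA-QRQ)=A^2+RS .$$

Thus $F=-(A^2+RS)^{1/2}$.

In the coordinates $y=Z'C^{-1/2}x$, the matrix $F$ becomes $-\Omega$ and $\gamma$ becomes $\mathcal N(0,I)$. Since $C_t=C-E_tCE_t'$, the kernel becomes

$$K_t^h(y,\cdot)=\mathcal N(e^{-t\Omega}y,\ I-e^{-2t\Omega}).$$

It maps $e^{a'y-|a|^2/2}$ to the same function with $a$ replaced by $e^{-t\Omega}a$. Differentiating at $a=0$ under the Gaussian integral gives $K_t^hH_n=e^{-(n\cdot\omega)t}H_n$. The kernel preserves $\gamma$, so it is a contraction on $L^2(\gamma)$ by Jensen's inequality. Since the $H_n/\sqrt{n!}$ form an orthonormal basis, the first expansion follows.

The second identity in (17) says that $h^2\upsilon=\det(2\pi C)^{1/2}\gamma$. So $f\mapsto\det(2\pi C)^{-1/4}hf$ is unitary from $L^2(\gamma)$ onto $L^2(\upsilon)$. It sends $\varphi_n^h$ to $\varphi_n$, and by (2) it conjugates $K_t^h$ to $e^{\lambda t}K_t$. This gives the second expansion.

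For $t>0$ the eigenvalues are square summable, so both kernel series also converge in $L^2$ of the corresponding product measure. ∎

## References

[ADO] M. Arnaudon, P. Del Moral, E. M. Ouhabaz, *A Lyapunov approach to stability of positive semigroups: an overview with illustrations*, arXiv:2301.03484.

[AV] A. Aleman, J. Viola, *On weak and strong solution operators for evolution equations coming from quadratic operators*, arXiv:1409.1262.

[Ba] V. Bargmann, *On a Hilbert space of analytic functions and an associated integral transform*, Comm. Pure Appl. Math. 14 (1961).

[BD] A. N. Bishop, P. Del Moral, *An explicit Floquet-type representation of Riccati aperiodic exponential semigroups*, arXiv:1805.02127.

[DH] P. Del Moral, E. Horton, *Quantum harmonic oscillators and Feynman–Kac path integrals for linear diffusive particles*, arXiv:2106.14592. Theorem numbers refer to the arXiv version.

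[DHJ] P. Del Moral, E. Horton, A. Jasra, *On the stability of positive semigroups*, arXiv:2112.03751.

[Hi] N. J. Higham, *Functions of Matrices*, SIAM, 2008.

[HP] M. Hitrik, K. Pravda-Starov, *Spectra and semigroup smoothing for non-elliptic quadratic operators*, Math. Ann. 344 (2009).

[Ku] V. Kučera, *A review of the matrix Riccati equation*, Kybernetika 9 (1973).

[NG] T. Nguyen, Z. Gajic, *Solving the matrix differential Riccati equation: a Lyapunov equation approach*, IEEE Trans. Automat. Control 55 (2010).

[OPP] M. Ottobre, G. A. Pavliotis, K. Pravda-Starov, *Exponential return to equilibrium for hypoelliptic quadratic systems*, J. Funct. Anal. 262 (2012).

[Po] J. E. Potter, *Matrix quadratic solutions*, SIAM J. Appl. Math. 14 (1966).

[Sc] E. Schrödinger, *Der stetige Übergang von der Mikro- zur Makromechanik*, Naturwissenschaften 14 (1926).

[Sj] J. Sjöstrand, *Parametrices for pseudodifferential operators with multiple characteristics*, Ark. Mat. 12 (1974).
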